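\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{{\bf N}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\cal F}}
\newcommand{\K}{{\cal K}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\heading}[1]{\vskip 0.15in\centerline{\bf #1}\vskip 0.1in}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\title{\bf Gap and Selection Theorems for Uniform Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} For each pointwise null sequence of continuous group-valued functions on a pseudocompact space, we find a gap condition under which every multiplier series with a continuous pointwise sum converges uniformly. The multipliers may be non-additive and may grow at any prescribed rate. The unified convergence theorem of Wu, Luo and Lu is a corollary. For values in a normed space, every sequence has a subsequence on which the same conclusion holds for all non-negative coefficients, with no restriction on growth. Finally, the Antosik-Mikusinski Theorem holds with multipliers from a set of real numbers if and only if that set is bounded away from zero and bounded on at least one side.

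\heading{1. Matrix Theorems with Multipliers}

Diagonal theorems for infinite matrices go back to Mikusinski [1], who used them in place of category arguments. The books [2, 3] derive a large part of measure theory and functional analysis from one such result. Its known variants differ in the multipliers they admit, so we state them together.

Let $(G,P)$ be an Abelian quasi-normed group, that is, $P(0)=0$, $P(-x)=P(x)$ and $P(x+y)\le P(x)+P(y)$. Let $\Lambda$ be a set of maps of $G$ into itself. Sums over subsets of $\N$ are always taken in increasing order. Consider the following assertion.

\medskip
{\bf The Antosik-Mikusinski Theorem with multipliers in $\Lambda$.} Let $(x_{ij})$ be a matrix in $G$ such that

(i) each column has a limit $x_j=\lim_i x_{ij}$;

(ii) for every infinite $M\subseteq\N$ there are an infinite $A\subseteq M$ and $s_j\in\Lambda$ for which the sums $\sum_{j\in A}s_j(x_{ij})$ exist and form a Cauchy sequence in $i$.

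Then the columns converge uniformly in $j$, and $x_{ii}\to0$.

\medskip
The classical theorem is the case in which $\Lambda$ contains only the identity. Stuart [4] proved the assertion for signs and for additive isometries.

Aizpuru and Guti\'errez-D\'avila [5, 6] weakened (ii) in another direction. They use no multipliers, but sum over the members of a family $\cal B$ of subsets of $\N$ with a separation property. Their property $P_{c_0}$ is in essence the following.

\medskip
$(*)$ There is $\varphi:\N\to\N$ such that, whenever $j_1<m_1<j_2<m_2<\cdots$, some $B\in\cal B$ satisfies $B\cap(m_{r-1},m_r)=\{j_r\}$ for infinitely many $r$, and $|B\cap[m_{r-1},m_r]|\le\varphi(r)$ for the remaining $r>1$.

\medskip
There are also Orlicz-Pettis theorems for multiplier spaces with gliding hump properties [7, 8] and for summability methods [9]. These assume convergence for every multiplier sequence in a given space, or for every subseries. In (ii), by contrast, we are given just one multiplier sequence for each $M$, and we cannot choose it.

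\heading{2. Convergence Principles and Gap Conditions}

Let $\F$ be a family of functions from a non-empty set $\Omega$ into $G$, and write $\|f\|=\sup_{\omega}P(f(\omega))$. A sequence $\{f_j\}\subseteq\F$ is {\it pointwise $\K$-convergent with multipliers in $\Lambda$} if for every infinite $M\subseteq\N$ there are an infinite $A\subseteq M$ and $s_j\in\Lambda$ such that $\sum_{j\in A}s_jf_j$ converges pointwise to a member of $\F$. Here $s_jf_j=s_j\circ f_j$.

We call $\Omega$ {\it $\F$ sequentially conditionally compact} if each sequence in $\Omega$ has a subsequence along which every $f\in\F$ is Cauchy. For a topological space $\Omega$, let $C_G(\Omega)$ be the set of continuous functions into $G$. The space $\Omega$ is {\it pseudocompact} if all continuous real functions on it are bounded. No separation axiom is assumed unless stated.

A uniform convergence principle says that a pointwise $\K$-convergent sequence tends to $0$ uniformly. Such principles are due to Li and Cho [10] and Swartz [3], and Qu and Wu [11] related them to the matrix theorem. Wu, Luo and Lu [12] proved the following, in six equivalent forms.

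\medskip
{\bf The Unified Convergence Theorem.} Let $\Lambda$ be the set of additive isometries of $G$. The Antosik-Mikusinski Theorem holds with multipliers in $\Lambda$. Moreover, a sequence which is pointwise $\K$-convergent with multipliers in $\Lambda$ tends to $0$ uniformly if $\Omega$ is $\F$ sequentially conditionally compact, or if $\F\subseteq C_G(\Omega)$ and $\Omega$ is a sequentially compact, countably compact or compact Hausdorff space.

\medskip
This theorem needs a convergent series inside every subsequence, and its conclusion concerns only the terms. Theorem 1 below needs a single series, and shows that the series itself converges uniformly. To state it we use two further notions.

A {\it scale} $\Sc$ is a sequence $S_1\subseteq S_2\subseteq\cdots$ of sets of maps $s:G\to G$ with $s(0)=0$, each $S_k$ being uniformly equicontinuous. Put $S_\infty=\bigcup_kS_k$. An {\it $\Sc$-series} of $\{f_j\}$ is a series
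$$\sum_{k=1}^\infty s_kf_{n_k},\qquad n_1<n_2<\cdots,$$
where $s_k\in S_\infty$ for all $k$ and $s_k\in S_k$ for all large $k$. Its $m$-th partial sum is denoted by $T_m$. The scale is {\it non-degenerate} if $s_k\in S_\infty$ and $s_k(x_k)\to0$ imply $x_k\to0$.

The additive isometries form a constant non-degenerate scale. For any positive sequence $b_k\uparrow\infty$, the $b_k$-Lipschitz maps fixing $0$ also form a scale.

A {\it gap function} is a strictly increasing $h:\N\to\N$ with $h(N)\ge N+2$. Given $n_1<n_2<\cdots$, we call $m$ an {\it $h$-gap} if $n_{m+1}\ge h(n_m)$. The index $n_m$ is {\it $h$-isolated} if both $m-1$ and $m$ are $h$-gaps. The sequence $\{n_k\}$, or a series with these indices, is {\it $h$-thin} if $n_k\ge h(k)$ for all large $k$, and {\it $h$-lacunary} if all large $m$ are $h$-gaps.

An $h$-lacunary sequence is $h$-thin, since eventually $n_m\ge m+1$. Its subsequences are $h$-lacunary, and every infinite subset of $\N$ contains such a sequence.

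In the next section we prove the gap theorem (Theorem 1). It implies the Unified Convergence Theorem, and also the matrix theorem for null rows under $(*)$. We then remove all growth restrictions for real multipliers which are bounded on one side (Theorem 2). Lastly we determine all Tychonoff spaces and all sets of real multipliers for which the uniform convergence principle holds, apart from the trivial case of finite spaces (Theorem 3).

Several ideas come from earlier work. The finite nets in Lemma 1 are modelled on the selection of basic sequences by Mazur and by Bessaga and Pe\l czy\'nski [13]. For a basic sequence, a weakly convergent expansion converges in norm. That fact does not suffice here even for real functions, because our partial sums are not assumed to be uniformly bounded. The scalar matrix case of Theorem 1 is akin to the gap Tauberian theorems of summability [14]. The pseudometric in Lemma 2 is essentially the one used in [12], and the first reduction in Lemma 3 is Antosik's [15]. Lemma 4 adapts P\'olya's method of solving infinite linear systems [16]. A different characterization of pseudocompactness by pointwise convergent series is given in [17, Theorem 5.3].

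\heading{3. The Main Theorems and Their Proofs}

We begin with four lemmas. The first shows that a partial sum taken at a gap can be recovered by evaluating the full sum at nearby points.

\medskip
{\bf Lemma 1.} Let $\Sc$ be a scale, let $(\Omega,d)$ be a totally bounded pseudometric space, and let $f_j:\Omega\to G$ be uniformly continuous with $f_j\to0$ pointwise. There are a gap function $h$ and maps $\pi_N:\Omega\to\Omega$, with $d(\omega,\pi_N\omega)\le1/N$, which have the following property. If an $h$-thin $\Sc$-series converges pointwise to a function $f$, then for all sufficiently large $h$-gaps $m$,
$$\|T_m-f\circ\pi_N\|\le(N+1)2^{-N},\qquad\hbox{where }N=n_m.\eqno(1)$$

{\bf Proof.} Choose $\delta_N>0$ so that $P(x-y)\le\delta_N$ implies $P(s(x)-s(y))\le2^{-N}$ for all $s\in S_N$. By total boundedness and uniform continuity, there are finite sets $E_1\subseteq E_2\subseteq\cdots\subseteq\Omega$ and maps $\pi_N:\Omega\to E_N$ such that $d(\omega,\pi_N\omega)\le1/N$ and
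$$P(f_j(\omega)-f_j(\pi_N\omega))\le\delta_N\qquad(\omega\in\Omega,\ j\le N).\eqno(2)$$
Since $E_N$ is finite and $f_j\to0$ pointwise, there is a gap function $h$ with
$$P(f_j(e))\le\delta_N\qquad(e\in E_N,\ j\ge h(N)).\eqno(3)$$

Consider an $h$-thin $\Sc$-series with pointwise sum $f$. Take $k_0$ such that $s_k\in S_k$ and $n_k\ge h(k)$ for $k>k_0$. Let $m\ge k_0$ be an $h$-gap so large that $s_1,\dots,s_{k_0}\in S_N$, where $N=n_m\ge m$. Fix $\omega$ and put $e=\pi_N\omega$.

For $k\le m$ we have $s_k\in S_N$ and $n_k\le N$. Hence (2) gives
$$P(T_m(\omega)-T_m(e))\le m2^{-N}.$$
For $k>m$ put $l=\max\{k,N\}$. Then $s_k\in S_l$ and $e\in E_l$. Also $n_k\ge h(l)$, because $n_k\ge h(k)$ and $n_k\ge n_{m+1}\ge h(N)$. By (3) and $s_k(0)=0$, we get $P(s_kf_{n_k}(e))\le2^{-l}$. Therefore
$$P(f(e)-T_m(e))\le\sum_{k>m}2^{-\max\{k,N\}}=(N-m+1)2^{-N}.$$
Adding the two estimates gives (1).\done

{\bf Lemma 2.} Let $\Omega$ be pseudocompact, let $\{f_j\}\subseteq C_G(\Omega)$, and put
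$$d(\omega,\omega')=\sum_{j=1}^\infty2^{-j}\min\{1,P(f_j(\omega)-f_j(\omega'))\}.$$
Then $(\Omega,d)$ is sequentially compact, and each $f_j$ is uniformly continuous for $d$. If an $\Sc$-series of $\{f_j\}$ converges pointwise to $f\in C_G(\Omega)$, then $f$ is also uniformly continuous for $d$.

{\bf Proof.} Let $\rho$ be any continuous pseudometric on $\Omega$. The associated metric space is a continuous image of $\Omega$, so it is pseudocompact. A pseudocompact metric space is compact, and thus $(\Omega,\rho)$ is sequentially compact. This applies to $d$. The uniform continuity of $f_j$ follows from the definition of $d$.

If $d(\omega,\omega')=0$, the continuity of the multipliers gives $P(T_m(\omega)-T_m(\omega'))=0$ for all $m$. Hence
$$d(\omega,\omega')=0\quad\hbox{implies}\quad P(f(\omega)-f(\omega'))=0.\eqno(4)$$
Suppose that $d(\omega_i,\omega_i')\to0$ while $P(f(\omega_i)-f(\omega_i'))\ge\varepsilon>0$. The pseudometric $\rho(\omega,\omega')=d(\omega,\omega')+P(f(\omega)-f(\omega'))$ is continuous. So, along a subsequence, $\omega_i\to\omega$ and $\omega_i'\to\omega'$ for $\rho$. Then $d(\omega,\omega')=0$ and $P(f(\omega)-f(\omega'))\ge\varepsilon$, contrary to (4).\done

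When multipliers are arbitrarily large, making the off-diagonal entries of a matrix small no longer makes their contribution small. The next lemma controls this contribution by comparing each row with a row whose diagonal term is not used.

\medskip
{\bf Lemma 3.} Let $(z_{ij})$ be a real matrix with $z_{ii}=1$, all of whose rows and columns tend to $0$. There is an infinite $M\subseteq\N$ with the following property. Let $C\ge0$, let $t_j\ge-C$ for all $j$, and let $t_j=0$ for $j\notin M$. If the series $r_i=\sum_jt_jz_{ij}$ converge and $|r_i|\le C$ for all $i$, then $|t_j|\le6C$ for all $j$.

{\bf Proof.} It suffices to prove the assertion for a submatrix having the same infinite set of row and column indices. Since the rows and columns tend to $0$, we can choose these indices inductively so that, after renumbering,
$$|z_{ij}|\le2^{-i-j}\qquad(i\ne j).\eqno(5)$$
This inequality persists in further submatrices of the same kind. By Ramsey's theorem, a finite colouring of the pairs, or of the triples, of an infinite set is constant on those of some infinite subset. So we may assume that the entries $z_{ij}$ with $i<j$ are all non-negative or all non-positive, and that one of the following holds:

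(a) $|z_{ij}|\ge|z_{lj}|$ whenever $i<l<j$;

(b) $|z_{ij}|\le|z_{lj}|$ whenever $i<l<j$.

Let $M$ be the set of even numbers. For $\{t_j\}$ as in the statement, put
$$u_i=\sum_{j>i}|t_j||z_{ij}|,\qquad\mu_i=\max_{j\le i}|t_j|.$$
We have $|t_j|\le t_j+2C$, and the entries above the diagonal have one sign. With (5) this gives
$$u_i\le\Big|\sum_{j>i}t_jz_{ij}\Big|+C,\qquad\sum_{j<i}|t_j||z_{ij}|\le2^{-i}\mu_i.$$
If $i$ is odd, then $t_i=0$, and it follows from $|r_i|\le C$ that
$$u_i\le2C+2^{-i}\mu_i.\eqno(6)$$

Inequality (6) also holds for even $i$. In case (a), $u_i\le u_1\le2C$, because $\mu_1=0$. In case (b), $t_{i+1}=0$ gives $u_i\le u_{i+1}$ and $\mu_{i+1}=\mu_i$, and we apply (6) to $i+1$.

For even $i$ we now obtain
$$|t_i|\le|r_i|+2^{-i}\mu_i+u_i\le3C+2^{1-i}\mu_i\le3C+\mu_i/2.$$
Taking the maximum over $i\le n$ yields $\mu_n\le3C+\mu_n/2$, so $\mu_n\le6C$.\done

The bound on one side cannot be omitted, as the last lemma shows.

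\medskip
{\bf Lemma 4.} Let $\Lambda\subseteq\R$ be unbounded above and below. There is a real matrix $(z_{ij})$ with null rows, $z_{jj}=1$ and $z_{ij}=0$ for $i>j$, which has the following property. For every infinite $M\subseteq\N$ there are an infinite $A\subseteq M$ and $t_j\in\Lambda$ such that each series $r_i=\sum_{j\in A}t_jz_{ij}$ converges absolutely and $|r_i|\le2^{1-i}$.

{\bf Proof.} Fix $j$. For $i=j-1,j-2,\dots,1$, in this order, choose $p_{ij},q_{ij}\in\Lambda$ with
$$p_{ij}\ge2^j,\qquad p_{ij}\ge2^j|q_{lj}|\quad(i<l<j),\qquad q_{ij}\le-p_{ij},$$
and put $z_{ij}=2^{-i}/p_{ij}$. The rows tend to $0$, and
$$p_{ij}z_{ij}=2^{-i},\qquad q_{ij}z_{ij}\le-2^{-i}\qquad(i<j),\eqno(7)$$
$$|t|z_{ij}\le2^{-i-j}\qquad(i<l<j,\ t\in\{p_{lj},q_{lj}\}).\eqno(8)$$

Given $M$, we construct non-empty finite subsets $A_1<A_2<\cdots$ of $M$ with $\min A_i>i$, together with $t_j\in\{p_{ij},q_{ij}\}$ for $j\in A_i$. At stage $i$, consider the sum of $t_jz_{ij}$ over the indices chosen so far. First adjoin new indices $j\in M$ with $t_j=q_{ij}$, at least one, until this sum is negative. Then adjoin new indices with $t_j=p_{ij}$ until it first becomes non-negative. By (7) both procedures stop, and the final sum lies in $[0,2^{-i})$.

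Let $A=\bigcup_iA_i$. By (8), the terms of row $i$ coming from stages after the $i$-th have total absolute value at most $\sum_j2^{-i-j}=2^{-i}$. Hence $|r_i|\le2^{1-i}$.\done

We can now prove the gap theorem.

\medskip
{\bf Theorem 1.} Let $\Sc$ be a scale on an Abelian quasi-normed group $(G,P)$, and let $(\Omega,\F)$ be one of the following.

\medskip
(I). $\Omega$ is a totally bounded pseudometric space, and $\F$ consists of the uniformly continuous functions into $G$.

(II). $\Omega=\N$, and $\F$ consists of the Cauchy sequences in $G$.

(III). $\Omega$ is pseudocompact, and $\F=C_G(\Omega)$.

\medskip
For every pointwise null sequence $\{f_j\}\subseteq\F$ there is a gap function $h$ such that each $h$-lacunary $\Sc$-series which converges pointwise to a member of $\F$ converges uniformly.

More generally, let an $h$-thin $\Sc$-series with infinitely many $h$-gaps converge pointwise to $f$. Then $f\in\F$ if and only if $\|f-T_m\|\to0$ as $m$ runs through the $h$-gaps. In case (I) we have, along these $m$,
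$$\tfrac12\osc f\le\limsup_m\|f-T_m\|\le\osc f,\eqno(9)$$
where $\osc f=\lim_{\delta\downarrow0}\sup\{P(f(\omega)-f(\omega')):d(\omega,\omega')\le\delta\}$.

{\bf Proof.} (I). Take $h$ and $\pi_N$ from Lemma 1. For large $h$-gaps $m$ and $N=n_m$,
$$\|f-T_m\|\le\|f-f\circ\pi_N\|+(N+1)2^{-N}.$$
Since $d(\omega,\pi_N\omega)\le1/N$, the right inequality in (9) follows. Each $T_m$ is uniformly continuous, so $\osc f\le2\|f-T_m\|$, which gives the left inequality. Finally, $f\in\F$ exactly when $\osc f=0$.

(II). The metric $d(i,l)=|1/i-1/l|$ on $\N$ is totally bounded, and its uniformly continuous functions are the Cauchy sequences. So (I) applies.

(III). Apply (I) to the pseudometric $d$ of Lemma 2. By that lemma, a continuous sum is uniformly continuous for $d$. The converse holds because $d$ is continuous.\done

The right inequality in (9) is an equality for lacunary sums of the columns of the identity matrix, so its constant is best possible.

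The next theorem resembles Dini's theorem, but its sign condition is on the coefficients alone. The functions are arbitrary.

\medskip
{\bf Theorem 2.} Let $\Omega$ be pseudocompact, let $X$ be a real normed space, and let $\{f_j\}\subseteq C_X(\Omega)$. There is an infinite $M\subseteq\N$ with the following property. If $t_j\in\R$ and $\sum_{j\in M}t_jf_j$ converges weakly at each point to a function $f\in C_X(\Omega)$, then it converges to $f$ uniformly in norm, provided that either

\medskip
(I). $t_j\ge0$ for all $j\in M$; or

(II). $f_j(\omega)\to0$ weakly for each $\omega$, and $\{t_j\}$ is bounded below or bounded above.

\medskip
{\bf Proof.} Let $B$ be the dual unit ball with the weak$^*$ topology. The space $\Omega\times B$ is pseudocompact. Indeed, if $u$ is continuous on it, then $\omega\mapsto\max_{x^*\in B}|u(\omega,x^*)|$ is continuous by compactness of $B$, and hence bounded. Each $f\in C_X(\Omega)$ defines a continuous real function $(\omega,x^*)\mapsto x^*(f(\omega))$ with the same supremum norm. We may therefore assume that $X=\R$. Changing all signs if necessary, we need only treat coefficients which are bounded below.

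\medskip
{\it Step 1. Let $\{g_j\}\subseteq C_\R(\Omega)$ be pointwise null, with $\inf_j\|g_j\|>0$. There is an infinite $M$ such that $\sum_{j\in M}t_jg_j$ converges uniformly whenever $\{t_j\}$ is bounded below and the series has a continuous pointwise sum.}

Choose $\varepsilon>0$ and points $\omega_j$ with $|g_j(\omega_j)|\ge\varepsilon$. By Lemma 2 there are an infinite $L\subseteq\N$ and $\omega\in\Omega$ such that, for each $j$, $g_j(\omega_i)\to g_j(\omega)$ as $i\to\infty$ in $L$. Deleting finitely many indices, we may assume that $|g_j(\omega)|\le\varepsilon/2$ for $j\in L$. Put
$$z_{ij}=\frac{g_j(\omega_i)-g_j(\omega)}{g_i(\omega_i)-g_i(\omega)}\qquad(i,j\in L).$$
The denominators have modulus at least $\varepsilon/2$, so this matrix satisfies the hypotheses of Lemma 3. Let $M_0\subseteq L$ be the set given by that lemma. Let $h$ be given by Theorem 1 for $\{g_j\}$ and the scale $S_k=\{x\mapsto tx:|t|\le k\}$. Choose an infinite $h$-lacunary set $M\subseteq M_0$.

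Suppose that $\sum_{j\in M}t_jg_j=g$ pointwise, where $g$ is continuous and $\{t_j\}$ is bounded below. Then $|\sum_{j\in M}t_jz_{ij}|\le4\|g\|/\varepsilon<\infty$ for $i\in L$. By Lemma 3, $\{t_j\}$ is bounded. The series is thus an $h$-lacunary $\Sc$-series, and it converges uniformly by Theorem 1.

\medskip
{\it Step 2. Let $\{g_j\}\subseteq C_\R(\Omega)$ with $\|g_j\|=1$. There is an infinite $M$ such that $\sum_{j\in M}a_jg_j$ converges uniformly whenever the negative parts $a_j^-$ are summable and the series has a continuous pointwise sum.}

If $\{g_j\}$ is pointwise null, this follows from Step 1. Otherwise there are $\omega$, $\delta>0$ and an infinite $M$ on which the numbers $g_j(\omega)$ have one sign and modulus at least $\delta$. Convergence at $\omega$, together with $\sum a_j^-<\infty$, gives $\sum_{j\in M}a_j^+|g_j(\omega)|<\infty$. Hence $\sum_{j\in M}|a_j|<\infty$, and the series converges uniformly.

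\medskip
{\it Step 3.} If infinitely many $f_j$ vanish identically, let $M$ be the set of their indices. Otherwise we may assume that no $f_j$ does, and we put $g_j=f_j/\|f_j\|$ and $a_j=t_j\|f_j\|$.

If $\{f_j\}$ is not pointwise null, only (I) is at issue, and Step 2 proves it. If $\{f_j\}$ is pointwise null, it suffices to prove (II), which then contains (I). When $\|f_j\|\not\to0$, apply Step 1 to a subsequence of $\{f_j\}$. When $\|f_j\|\to0$, pass to a subsequence with $\sum\|f_j\|<\infty$. A lower bound for $\{t_j\}$ then makes $\{a_j^-\}$ summable, and Step 2 applies.\done

For real multipliers we can now say exactly when the convergence principles are valid.

\medskip
{\bf Theorem 3.} Let $\Omega$ be an infinite Tychonoff space, let $X\ne\{0\}$ be a real normed space, and let $\emptyset\ne\Lambda\subseteq\R$. The following are equivalent.

\medskip
(I). $\Omega$ is pseudocompact, $\inf_{t\in\Lambda}|t|>0$, and $\Lambda$ is bounded below or bounded above.

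(II). Every sequence in $\F=C_X(\Omega)$ which is pointwise $\K$-convergent with multipliers in $\Lambda$ tends to $0$ uniformly.

(III). $\Omega$ is pseudocompact, and the Antosik-Mikusinski Theorem holds in $X$ with multipliers in $\Lambda$.

\medskip
{\bf Proof.} Fix $x\in X$ of norm one.

(I)$\Rightarrow$(II). Since $\Lambda$ is bounded away from $0$, every subsequence of $\{f_j(\omega)\}$ has a null subsequence. Thus $f_j\to0$ pointwise. Suppose that $\|f_j\|\ge\varepsilon>0$ along a subsequence, and let $M$ be given by Theorem 2 for that subsequence. There are an infinite $A\subseteq M$ and $t_j\in\Lambda$ such that $\sum_{j\in A}t_jf_j$ has a continuous pointwise sum. Put $t_j=0$ on $M\setminus A$. By Theorem 2 the series converges uniformly. So $|t_j|\|f_j\|\to0$ along $A$, a contradiction.

\medskip
(II)$\Rightarrow$(I). We give a counterexample to (II) when any one of the three conditions fails.

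If $\Omega$ is not pseudocompact, take a continuous real function $g$ and points $\omega_j$ with $g(\omega_{j+1})>g(\omega_j)+2$. The functions $f_j=\max\{0,1-|g-g(\omega_j)|\}\,x$ have norm one and locally finite supports. Hence every series $\sum t_jf_j$ has a continuous pointwise sum.

If $\inf_{t\in\Lambda}|t|=0$, take $f_j\equiv x$ and absolutely summable multipliers.

If $\Lambda$ is unbounded on both sides, take $(z_{ij})$ from Lemma 4. An infinite Tychonoff space contains a sequence of disjoint non-empty open sets. So there are continuous $\phi_i:\Omega\to[0,1]$ with $\|\phi_i\|=1$ and $\phi_i\phi_l=0$ for $i\ne l$. Put
$$f_j=\sum_{i\le j}z_{ij}\phi_i\,x.\eqno(10)$$
Then $\|f_j\|=1$. For $A$ and $t_j$ as in Lemma 4, $\sum_{j\in A}t_jf_j$ converges pointwise to $\sum_ir_i\phi_i\,x$. This function is continuous because $|r_i|\le2^{1-i}$.

\medskip
(I)$\Rightarrow$(III). Let $(x_{ij})$ satisfy (i) and (ii), and let $p_k,q_k\to\infty$ in $\N$. On the compact space $\N\cup\{\infty\}$ define $f_j(k)=x_{p_kj}-x_{q_kj}$ and $f_j(\infty)=0$. These functions are continuous by (i), and pointwise $\K$-convergent with multipliers in $\Lambda$ by (ii). The implication (I)$\Rightarrow$(II), applied to this space, gives $\|f_j\|\to0$. Since also $\lim_kf_j(k)=0$ for each $j$, we get $\sup_j\|x_{p_kj}-x_{q_kj}\|\to0$. The columns are therefore uniformly Cauchy, and they converge uniformly.

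By (ii) and $\inf_{t\in\Lambda}|t|>0$, each row tends to $0$. Hence $x_j\to0$ and $x_{ii}\to0$.

\medskip
(III)$\Rightarrow$(I). If $\inf_{t\in\Lambda}|t|=0$, the matrix $(\delta_{ij}x)$ satisfies (i) and (ii), with multipliers tending to $0$. If $\Lambda$ is unbounded on both sides, the matrix $(z_{ij}x)$ from Lemma 4 satisfies (i) and (ii). In neither case does the diagonal tend to $0$.\done

For example, the Antosik-Mikusinski Theorem is true with multipliers in $\{-1,1,2,3,\dots\}$ and false with multipliers in $\{\pm1,\pm2,\pm3,\dots\}$.

The functions (10) are pointwise null, so the growth of the multipliers in Theorem 1 must be prescribed before $h$ is chosen. The sequence $f_1,-f_1,f_2,-f_2,\dots$ formed from them shows that no gap condition can replace the choice of a subsequence in Theorem 2.

We return to groups and deduce the earlier theorems from Theorem 1.

\medskip
{\bf Corollary 1.} Let $\Sc$ be a non-degenerate scale on $(G,P)$. Assume that $\Omega$ is pseudocompact and $\F\subseteq C_G(\Omega)$, or that $\Omega$ is $\F$ sequentially conditionally compact. Let $\{f_j\}\subseteq\F$ be pointwise null. Suppose that for every gap function $h$ and every infinite $M\subseteq\N$, some $h$-thin $\Sc$-series with infinitely many $h$-isolated indices in $M$ converges pointwise to a member of $\F$. Then $f_j\to0$ uniformly.

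{\bf Proof.} Otherwise there are $\varepsilon>0$, an infinite $M$ and points $\omega_j$ with $P(f_j(\omega_j))\ge\varepsilon$ for $j\in M$. Under the first assumption we are in case (III) of Theorem 1. Under the second, shrink $M$ so that $\{f(\omega_i)\}_{i\in M}$ is Cauchy for every $f\in\F$. Replacing each $f$ by this sequence puts us in case (II).

Take $h$ from Theorem 1 and a series as in the hypothesis. As $n_m$ runs through its $h$-isolated indices in $M$,
$$P(s_mf_{n_m}(\omega_{n_m}))\le\|T_m-T_{m-1}\|\to0.$$
This contradicts non-degeneracy.\done

A sequence which is pointwise $\K$-convergent with additive isometries as multipliers is pointwise null. It satisfies the other hypothesis of Corollary 1 because $M$ may first be replaced by an $h$-lacunary subset. Sequentially compact, countably compact and compact spaces are pseudocompact, so the four convergence principles of [12] follow. For its two matrix statements, take $\Omega=\N$ and $f_j(i)=x_{ij}$, and let $\F$ be the Cauchy sequences. The corollary gives $\sup_iP(x_{ij})\to0$ as $j\to\infty$. Together with (i), this yields uniform convergence of the columns and $x_{ii}\to0$.

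Corollary 1 also covers a pointwise null sequence whose sums over all members of a family satisfying $(*)$ lie in $\F$. Given $h$ and $M$, put $c_r=r+\sum_{l\le r}(\varphi(l)+3)$. Choose $j_r\in M$ and $m_r$ inductively with
$$m_r\ge h(j_r),\qquad m_r\ge h(c_{r+1}),\qquad j_{r+1}\ge h(m_r),$$
and let $B=\{n_1<n_2<\cdots\}$ be given by $(*)$. For $r\ge m_1$, the set $B$ has at most $c_r$ elements up to $m_r$. So $m_{r-1}<n_k\le m_r$ implies $n_k>h(c_r)\ge h(k)$, and $B$ is $h$-thin. Infinitely many $j_r$ are $h$-isolated in $B$, as required.

As an application, consider the theorem of Thomas [18]: a series of continuous normed-space-valued functions on a compact space converges uniformly if all its subseries have continuous pointwise sums. It was extended to groups and countably compact spaces in [12, Corollary 2]. Both results are contained in the following.

\medskip
{\bf Corollary 2.} Let $G$ be an Abelian topological group, let $\Omega$ be pseudocompact, and let $\sum_kf_k$ be a pointwise convergent series with terms in $\F=C_G(\Omega)$. Suppose that for all finite intervals $I_1<I_2<\cdots$ of $\N$, the sequence $g_j=\sum_{k\in I_j}f_k$ is pointwise $\K$-convergent with multipliers in $\{1,-1\}$. Then $\sum_kf_k$ converges uniformly. If $G$ is a real locally convex space, $\{1,-1\}$ may be replaced by any set $\Lambda$ as in Theorem 3 (I).

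{\bf Proof.} The topology of $G$ is generated by continuous quasi-norms [19]. Corollary 1, applied to each of them, shows that $g_j\to0$ uniformly. In the locally convex case, pass to the normed quotient associated with each continuous seminorm, and use the implication (I)$\Rightarrow$(II) of Theorem 3. Its proof needs only the pseudocompactness of $\Omega$. Since the intervals are arbitrary, the series is uniformly Cauchy. Being pointwise convergent, it converges uniformly.\done

We close by noting that case (I) of Theorem 1 requires no completeness of $\Omega$. Hence, for continuous functions and a continuous sum on a compact metric space, both pointwise hypotheses of Theorem 1 need only hold on a fixed dense subset.

\heading{REFERENCES}
{\parindent0pt\parskip6pt

[1]. J. Mikusinski. A theorem on vector matrices and its applications in measure theory and functional analysis. Bull. Acad. Polon. Sci. 18(1970), 193-196

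[2]. P. Antosik, C. Swartz. Matrix methods in analysis. Lecture Notes in Math. 1113, Springer, 1985

[3]. C. Swartz. Infinite matrices and the gliding hump. World Scientific, Singapore, 1996

[4]. C. Stuart. Interchanging the limits in a double series. Southeast Asian Bull. Math. 18(1994), 81-84

[5]. A. Aizpuru, A. Guti\'errez-D\'avila. On the interchange of series and some applications. Bull. Belg. Math. Soc. Simon Stevin 11(2004), 409-430

[6]. A. Aizpuru, A. Guti\'errez-D\'avila. Uniform convergence in topological groups. Z. Anal. Anwendungen 23(2004), 721-730

[7]. C. Stuart, C. Swartz. Generalizations of the Orlicz-Pettis theorem. Proyecciones 24(2005), 37-48

[8]. C. Swartz. Multiplier convergent series. World Scientific, 2009

[9]. F. Le\'on-Saavedra, M. C. List\'an-Garc\'{\i}a, M. P. Romero de la Rosa. Classical theorems through convergence methods. arXiv:2307.02237

[10]. Ronglu Li, Minhyung Cho. A uniform convergent principle. J. Harbin Institute of Technology 24(1992), 107-108

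[11]. Wenbo Qu, Junde Wu. On Antosik's lemma and the Antosik-Mikusinski basic matrix theorem. Proc. Amer. Math. Soc. 130(2002), 3283-3285

[12]. Junde Wu, Jianwen Luo, Shijie Lu. A unified convergence theorem. arXiv:1711.06817

[13]. C. Bessaga, A. Pe\l czy\'nski. On bases and unconditional convergence of series in Banach spaces. Studia Math. 17(1958), 151-164

[14]. W. Meyer-K\"onig, K. Zeller. L\"uckenumkehrs\"atze und L\"uckenperfektheit. Math. Z. 66(1956), 203-224

[15]. P. Antosik. A lemma on matrices and its applications. Contemp. Math. 52(1986), 89-95

[16]. G. P\'olya. Eine einfache, mit funktionentheoretischen Aufgaben verkn\"upfte, hinreichende Bedingung f\"ur die Aufl\"osbarkeit eines Systems unendlich vieler linearer Gleichungen. Comment. Math. Helv. 11(1938/39), 234-252

[17]. D. Shakhmatov, J. Sp\v{e}v\'ak. Group-valued continuous functions with the topology of pointwise convergence. Topology Appl. 157(2010), 1518-1540

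[18]. G. E. F. Thomas. L'int\'egration par rapport \`a une mesure de Radon vectorielle. Ann. Inst. Fourier (Grenoble) 20(1970), 55-191

[19]. H. Weber. A diagonal theorem. Answer to a question of Antosik. Bull. Polish Acad. Sci. Math. 41(1993), 95-102

}
\end{document}
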